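\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Bes}{\mathscr B}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
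\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Edge boundary value problems at arbitrary weights]
{Elliptic edge boundary value problems at arbitrary weights, in $L^p$ and H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzeo and Vertman obtained Fredholm and semi-Fredholm theorems in $L^2$ for boundary value problems for elliptic edge operators with constant indicial roots, at nonindicial weights. We treat these problems in $L^p$, $1\le p\le\infty$, and in H\"older spaces, with no hypothesis on the indicial roots. The roots may vary, branch, and touch or cross the weights, and the weights may vary along the edge. Assuming only that the Bessel operator is surjective, we determine exactly when the problem is Fredholm, or semi-Fredholm in either direction. For $p<\infty$ it is Fredholm if and only if the Lopatinski--Shapiro condition holds. In H\"older spaces exactly one further condition is required: the points of the edge at which the lower weight is indicial must form a set of measure zero.
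\end{abstract}

\maketitle

\section{Introduction}

Elliptic operators with edge degeneracies appear when a geometric operator is studied near a smooth singular stratum, on a conformally compact manifold, or in polar coordinates around a submanifold. In each case there is a compact manifold $M$ whose boundary fibres over a base $B$ with fibre $F$. In terms of a boundary defining function $x$ and coordinates $y$ on $B$ and $z$ on $F$, the operator is
\begin{equation}\label{L}
L=\sum_{j+|\alpha|+|\beta|\le m}a_{j\alpha\beta}(x,y,z)(x\del_x)^j(x\del_y)^\alpha\del_z^\beta ,
\end{equation}
with smooth coefficients, and it is elliptic with respect to the vector fields $x\del_x$, $x\del_y$, $\del_z$. Solutions behave at the boundary like combinations of powers $x^\zeta$. The leading exponents are the indicial roots of $L$, and in general they depend on $y$.

On a given weighted space $L$ often has an infinite dimensional nullspace. Building on \cite{M}, Mazzeo and Vertman \cite{MV} fix two weights $\ld<\ud$ and study the problem
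\[
u\in x^{\ld}L^2,\qquad Lu=f\in x^{\ud}L^2,\qquad Q(\Tr\,u)=\phi .
\]
Here $\Tr\,u$ collects coefficients of the expansion of $u$ between the two weights, and $Q$ is pseudodifferential. They assume that the indicial roots in this range are constant, that both weights are nonindicial, and that a model for $L$, the Bessel operator, is surjective at $\ld$ and injective at $\ud$. Their main theorem says that the problem is semi-Fredholm if the symbol of $Q$ is injective or surjective on the Cauchy data of solutions to the Bessel equation, and Fredholm if it is bijective.

The closest other work is as follows. Krainer and Mendoza allow variable indicial roots, in $L^2$, for boundary problems of first order \cite{KM} and for the Friedrichs extension in second order \cite{KM2}. In both papers the roots must stay away from the weights. Usula \cite{U} gives a complete parametrix construction when $F$ is a point and the roots are constant. He also observes that some steps in \cite{MV} need correction, and no result of \cite{MV} is used below. Schulze's edge calculus \cite{S} produces Fredholm problems by adding trace and potential conditions, again at nonindicial weights. Expansions with variable exponents are studied in \cite{CD}, \cite{HX} and \cite{SV}.

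The purpose of this paper is to settle the Fredholm theory of the problem above for all weights, for $L^p$ with $1\le p\le\infty$, and for H\"older spaces. The order of $L$ and its indicial roots are unrestricted, and the weights may be functions on $B$. Indicial weights need to be included, since roots which move with $y$ can sweep out entire intervals. Of the assumptions in \cite{MV} we keep only the surjectivity of the Bessel operator. The precise statements are in \S\ref{main}; informally, they say the following.
\begin{itemize}
\item The range has finite codimension if and only if the boundary symbol is surjective. No condition on the indicial roots enters.
\item The range is closed and the nullspace finite dimensional if and only if the symbol is injective, the indicial roots do not approach $\ld$ \emph{from above}, and, when $p=\infty$, the weight $\ld$ is indicial only over a null set in $B$.
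\item For $p<\infty$ the problem is Fredholm if and only if the symbol is bijective. For $p=\infty$, which includes the H\"older spaces, the null set condition must be added. The nullspace and index do not depend on the function space.
\end{itemize}
An example shows that the last two equivalences fail without the surjectivity assumption. We do not describe the Schwartz kernels of generalized inverses, and we do not treat the conditions of Atiyah--Patodi--Singer type which are allowed in \cite{KM}.

\section{A review of edge operators}\label{review}

This section fixes notation and lists the standard facts that we use.

\medskip
\noindent{\bf Edge structures and function spaces.}
We assume $m\ge1$ and $b=\dim B\ge1$, and fix a collar $[0,3)_x\times\del M$. The operator $L$ acts between sections of Hermitian bundles. These are identified over the collar with pullbacks from $\del M$ and are omitted from the notation. A \emph{chart} is a coordinate patch in $B$ together with trivializations of the fibration and of the bundles over it. A \emph{cutoff} $\w$ is a smooth function of $x$ which equals $1$ near $0$ and is supported in $[0,1]$. We write $\chi\prec\chi'$ if $\chi'=1$ near the support of $\chi$.

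All $L^p$ spaces, bilinear pairings and transposes refer to the measure $x^{-1}dx\,dy\,dz$. A weight $\delta$ in \cite{MV} therefore corresponds to $\delta-\frac12$ here. For $k\ge0$, the space $H_e^{k,p}$ consists of the sections whose derivatives of order at most $k$ with respect to $x\del_x,x\del_y,\del_z$ lie in $L^p$. The space $H_e^{-k,p}$ consists of sums of such derivatives of $L^p$ sections. The edge H\"older spaces $\Lambda_e^{k,\alpha}$, $0<\alpha<1$, are those of a complete edge metric $x^{-2}(dx^2+dy^2)+dz^2$. Throughout,
\[
X=H_e^{k,p}\quad(k\ge0,\ 1\le p\le\infty),\qquad\text{or}\qquad X=\Lambda_e^{k,\alpha}\ \text{ and }\ p=\infty .
\]
We use only that $H_e^{N,p}\subset X\subset L^p$ for large $N$.

The weights $\ld<\ud$ are arbitrary smooth real functions on $B$, lifted to the collar and extended to $M$. The domain of the boundary problem is the Banach space
\[
\cH=\{u\in x^{\ld}L^p: Lu\in x^{\ud}X\}
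\]
with the graph norm. By local elliptic estimates it lies in $x^{\ld}H_e^{k+m,p}$ if $1<p<\infty$, and in $x^{\ld}\Lambda_e^{k+m,\alpha}$ in the H\"older case.

\begin{prop}[{\cite[\S3]{M}, \cite{Sh}}]\label{small}
There are operators $P,S,S'$ with $PL=1-S$ and $LP=1-S'$, whose kernels are supported within unit distance of the diagonal for a complete edge metric. For every smooth weight $s$, all $k,k'\in\Z$ and $1\le p\le\infty$, the operator $P$ is bounded on $x^sH_e^{k,p}$, and $S,S':x^sH_e^{k,p}\to x^sH_e^{k',p}$ are bounded.
\end{prop}

The cases $p=1,\infty$ are included because $P$ has negative order, and hence an integrable kernel.

\medskip
\noindent{\bf Indicial roots.}
The indicial family is $I_y(\zeta)=\sum a_{j0\beta}(0,y,z)\zeta^j\del_z^\beta$, and the indicial operator is $I=I_y(x\del_x)$. Let $\Sigma_y$ be the set of indicial roots at $y$, that is, of those $\zeta$ for which $I_y(\zeta)$ is not invertible. A real number is \emph{indicial at $y$} if it lies in $\Re\Sigma_y$.

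Ellipticity of $L$ makes $I_y(\zeta)$ elliptic with parameter $\Im\zeta$ in vertical strips, locally uniformly in $y$. Hence $\Sigma_y$ meets each strip in a finite set. Away from the roots, $I_y(\zeta)^{-1}$ and its $y$-derivatives are polynomially bounded in the strip, on every Sobolev space. Let $H_b^r$ be the $L^2$ Sobolev space on $\R^+\times F$ in the variables $(\log x,z)$. If $\gamma$ is nonindicial at $y_0$, then $I:x^\gamma H_b^{r+m}\to x^\gamma H_b^r$ is invertible for $y$ near $y_0$, and the inverse is smooth in $y$. See \cite[Ch.~5]{Me}.

Let $I_{y_0}(\zeta_0)$ have nullity $\nu$. Passing to a Schur complement, we find invertible factors $E_1,E_2$ near $(y_0,\zeta_0)$, smooth in $y$ and holomorphic in $\zeta$, such that
\begin{equation}\label{schur}
E_1\,I_y(\zeta)\,E_2=1\oplus J(y,\zeta),\qquad J\ \text{a $\nu\times\nu$ matrix}.
\end{equation}
The factors act on all Sobolev spaces over $F$. The zeros of $d(y,\zeta)=\det J(y,\zeta)$ are the nearby indicial roots, with their algebraic multiplicities, and $d(y,\zeta)I_y(\zeta)^{-1}$ is smooth in $y$ and holomorphic in $\zeta$.

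\medskip
\noindent{\bf The Bessel operator.}
For $\eta\in T_y^*B\setminus0$ put
\[
B_{y,\eta}=\sum a_{j\alpha\beta}(0,y,z)(t\del_t)^j(it\eta)^\alpha\del_z^\beta\qquad\text{on }\R^+\times F .
\]
For an integer $r\ge0$ and $\gamma\in\R$, let $\cK^{r,\gamma}$ be the Hilbert space of all $w$ with
\[
t^l(t\del_t)^j\del_z^\beta w\in\Big(\frac t{1+t}\Big)^{\gamma}L^2(t^{-1}dt\,dz),\qquad l+j+|\beta|\le r,
\]
and let $\cK^{-r,-\gamma}$ be its dual. The dilations $\kappa_\lambda w(t,z)=w(\lambda t,z)$ act strongly continuously on these spaces, with norms bounded by a power of $\max(\lambda,\lambda^{-1})$. The inclusion $\cK^{r+1,\gamma'}\subset\cK^{r,\gamma}$ is compact if $\gamma'>\gamma$.

\begin{prop}[{\cite[\S5]{M}, \cite[Ch.~5, 6]{Me}, \cite{S}}]\label{bessel}
A solution of $B_{y,\eta}w=0$ in any $\cK^{r,\gamma}$ is smooth, decreases rapidly with all derivatives as $t\to\infty$, and has a polyhomogeneous expansion at $t=0$. If $\gamma$ is nonindicial at $y$, then $B_{y,\eta}:\cK^{r+m,\gamma}\to\cK^{r,\gamma}$ is Fredholm. Its nullspace and its index $\ind_\gamma B_{y,\eta}$ are independent of $r$ and locally constant in $\gamma$. The index decreases strictly when $\gamma$ increases through an indicial value.
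\end{prop}

Let $\cN_{y,\eta}$ be the nullspace of $B_{y,\eta}$ in $\cK^{m,\gamma}$, for $\gamma$ slightly larger than $\ld(y)$. The expansion at $t=0$ shows that
\begin{equation}\label{NLp}
\cN_{y,\eta}=\ker B_{y,\eta}\cap t^{\ld(y)}L^p(t^{-1}dt\,dz),\qquad 1\le p<\infty .
\end{equation}
The dimension of this space may jump as $y$ varies. The following hypothesis is in force only where we say so. For a nonindicial weight it is the surjectivity assumption of \cite{MV}.

\begin{assumption}\label{S}
For each $(y,\eta)$, the map $B_{y,\eta}:\cK^{m,\gamma}\to\cK^{0,\gamma}$ is surjective when $\gamma>\ld(y)$ is sufficiently close to $\ld(y)$. No uniformity in $y$ is required.
\end{assumption}

\section{Statement of the main results and outline}\label{main}

When roots cross the weights there is no bundle of Cauchy data. We extract the coefficients of $u$ by contour integrals instead, as in the theory of continuous and branching asymptotics \cite{S}, \cite{SV}. For a smooth section $g$ of the dual bundle over $\del M$, set
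\begin{equation}\label{mellin}
\widetilde u_g(\zeta)=\int_0^\infty\!\!\int_F\w(x)\,x^{-\zeta-\ld}\langle u,g\rangle\,dz\,\frac{dx}x,\qquad\Re\zeta<0 .
\end{equation}
This is a function on $B$. Let $\Gamma\subset\C$ be a circle, oriented clockwise. We call the pair $(g,\Gamma)$ \emph{allowed} if there is a positive integer $N>1+\max_\Gamma\Re\zeta$ such that
\[
\Re\zeta<\ud(y)-\ld(y),\qquad \ld(y)+\zeta-k\notin\Sigma_y\quad(k=0,\dots,N-1)
\]
for all $\zeta\in\Gamma$ and all $y$ in the projection of the support of $g$. We show in \S\ref{trace} that for $u\in\cH$ the transform $\widetilde u_g$ then continues analytically to $\Gamma$, as a distribution on $B$.

Fix a metric on $B$ and let $\Lambda=(1+\Delta_B)^{1/2}$. Given finitely many allowed pairs $(g_j,\Gamma_j)$ and integers $n_j\ge0$, define $\Tr=(\Tr_j)$ by
\[
\Tr_ju=\frac1{2\pi i}\oint_{\Gamma_j}\zeta^{n_j}\Lambda^{-\zeta}\,\widetilde u_{g_j}(\zeta)\,d\zeta .
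\]

\begin{defn}
A boundary operator is an operator $T=Q\circ\Tr=\sum Q_j\Tr_j$, where the $Q_j$ are classical pseudodifferential operators of order $0$ on $B$, from functions to sections of a vector bundle $W$. Its symbol is the map $\sigma_Q(y,\eta):\cN_{y,\eta}\to W_y$ given by
\[
\sigma_Q(y,\eta)w=\sum_j\sigma_0(Q_j)(y,\eta)\,\frac1{2\pi i}\oint_{\Gamma_j}\zeta^{n_j}|\eta|_B^{-\zeta}\,\widetilde w_{g_j}(\zeta)\,d\zeta ,
\]
where $\widetilde w_{g_j}$ is the meromorphic continuation of \eqref{mellin} for $w$, on the fibre over $y$. The problem $(L,Q)$ is right-elliptic, left-elliptic or elliptic if $\sigma_Q(y,\eta)$ is, respectively, surjective, injective or bijective for every $(y,\eta)\in T^*B\setminus0$.
\end{defn}

Write $\Bes^s_p$ for the Besov space $B^s_{p,p}$. Thus $\Bes_2^s=H^s$, and $\Bes^s_\infty$ is the H\"older--Zygmund space. We shall see that
\begin{equation}\label{map}
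(L,Q):\cH\longrightarrow\cY:=x^{\ud}X\oplus\Bes_p^0(B;W),\qquad u\mapsto(Lu,\,Q\,\Tr\,u),
\end{equation}
is bounded.

The use of order $0$ is only a normalization. Suppose that the roots and weights are constant, and that $\Gamma_j$ encloses only the exponent of a term $u_jx^{\zeta_j}$ without logarithms. For $n_j=0$ we get $\Tr_ju=\Lambda^{\ld-\zeta_j}\int_F\langle u_j,g_j\rangle$. A system $(Q_{kj})$ of orders $d_k-\zeta_j$ with data in $\Bes_p^{\ld-d_k}$, as in \cite{MV}, then corresponds to the operators $\Lambda^{\ld-d_k}Q_{kj}\Lambda^{\zeta_j-\ld}$ of order $0$. The powers $\zeta^{n_j}$ give access to logarithmic terms. Under the assumptions of \cite{MV}, finitely many traces separate the elements of every $\cN_{y,\eta}$, so every boundary symbol considered there occurs here.

Finally, let
\[
Z=\{y\in B:\ \ld(y)\text{ is indicial at }y\}.
\]

\begin{defn}\label{adm}
The weight $\ld$ is $p$-admissible if
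\begin{enumerate}[\rm(i)]
\item for some $\e>0$ there is no $y\in B$ and $\zeta\in\Sigma_y$ with $\ld(y)<\Re\zeta<\ld(y)+\e$; and
\item in case $p=\infty$, the set $Z$ has measure zero.
\end{enumerate}
\end{defn}

Condition (i) allows roots on the line $\Re\zeta=\ld(y)$, and roots which reach this line from below. In the next three theorems, $L$ is any elliptic edge operator, $\ld<\ud$ are any weights, and $X$ is any of the spaces in \S\ref{review}.

\begin{thm}\label{right}
Under Assumption~\ref{S}, the range of \eqref{map} has finite codimension if and only if $(L,Q)$ is right-elliptic. In that case the range is closed, and there is a bounded map $\mathcal G:\cY\to\cH$ such that $(L,Q)\mathcal G-1$ is compact.
\end{thm}

\begin{thm}\label{left}
If $(L,Q)$ is left-elliptic and $\ld$ is $p$-admissible, then \eqref{map} has closed range and finite dimensional nullspace. Moreover, for every $s\ge0$, every boundary operator $T'$ and all $u\in\cH$,
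\begin{equation}\label{reg}
\|T'u\|_{\Bes_p^s}\le C\big(\|Lu\|_{x^{\ld+s}L^p}+\|Q\,\Tr\,u\|_{\Bes_p^s}+\|u\|_{\cH}\big).
\end{equation}
Conversely, if Assumption~\ref{S} holds and \eqref{map} has closed range and finite dimensional nullspace, then $(L,Q)$ is left-elliptic and $\ld$ is $p$-admissible.
\end{thm}

For $p=\infty$, \eqref{reg} is a Schauder estimate without loss for all coefficients of $u$ between the two weights.

\begin{thm}\label{fred}
Suppose that Assumption~\ref{S} holds. For $p<\infty$, the map \eqref{map} is Fredholm if and only if $(L,Q)$ is elliptic. For $p=\infty$, it is Fredholm if and only if $(L,Q)$ is elliptic and $Z$ has measure zero. The nullspace and the index are the same for all $X$ for which \eqref{map} is Fredholm.
\end{thm}

The proofs use local spaces, introduced in \S\ref{symbols}, in which the regularity along $B$ and the rate of decay at $x=0$ are independent parameters. We keep the regularity dictated by $\ld$, but move the decay rate slightly above $\ld$, to a value which is nonindicial near a given point. In \S\ref{trace} we show that boundary operators are pseudodifferential operators on these spaces. We also show that, when $\ld$ is admissible, elements of $\cH$ have the extra decay. Sufficiency then follows from a local symbolic inversion in \S\ref{fredholm}. Necessity is proved in \S\ref{nec} by testing on wave packets. For $p=\infty$ we need lacunary sums of packets, as well as functions of small mean oscillation supported in $Z$.

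\medskip
\noindent{\bf Normalization.}
Until \S\ref{examples} we replace $L$ by $x^{-\ld}Lx^{\ld}$, so that
\[
\ld=0,\qquad \ud=:\delta>0 .
\]
This shifts $\Sigma_y$ and conjugates $B_{y,\eta}$ by a power of $t$. All conditions above are preserved, since solutions of the Bessel equation and of its transpose decrease rapidly at infinity. The only cost is that the coefficients in \eqref{L} are now polynomials in $x\log x$ with smooth coefficients.

\section{Operator-valued symbols and Besov spaces}\label{symbols}

In a chart, we regard sections as functions of $y\in\R^b$ with values in sections over $\R^+\times F$. Let $E,E'$ be finite direct sums of spaces $\cK^{r,\gamma}$ and of copies of $\C$, with $\kappa_\lambda$ acting trivially on $\C$.

\subsection{The symbol calculus}
Schulze's class $S^\mu(E,E')$ consists of the smooth operator-valued functions $a(y,\eta)$ on $\R^b\times\R^b$ with
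\[
\|\kappa_{\langle\eta\rangle}^{-1}(\del_y^\alpha\del_\eta^\beta a)\kappa_{\langle\eta\rangle}\|_{E\to E'}\le C_{\alpha\beta}\langle\eta\rangle^{\mu-|\beta|}.
\]
The operators $\Op(a)$ form the class $\Psi^\mu(E,E')$ and act on $\cS$ and $\cS'$. The usual calculus holds; see \cite{S} or \cite[\S3]{K}. That is, products, transposes and operators given by amplitudes $a(y,y',\eta)$ belong to these classes, and have the expected symbols modulo one order lower. Asymptotic sums exist, and $\chi\Op(a)(1-\chi')$ and $(1-\chi')\Op(a)\chi$ lie in $\Psi^{-\infty}$ if $\chi\prec\chi'$ in $C_c^\infty(\R^b)$.

Multiplication by a function which is bounded with all its derivatives in $x\del_x,\del_y,\del_z$ has order $0$ on $\cK^{r,\gamma}$. If all these derivatives are also $O(x^{1/2})$, it has order $0$ as a map into $\cK^{r,\gamma+1/2}$. The fields $x\del_x$ and $\del_z$ have order $0$ from $\cK^{r+1,\gamma}$ to $\cK^{r,\gamma}$, and $x\del_y$ has order $0$ from $\cK^{r+1,\gamma}$ to $\cK^{r,\gamma+1}$. So, after cutting off the coefficients outside the chart,
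\begin{equation}\label{Lsym}
L\in\Psi^0(\cK^{r+m,\gamma},\cK^{r,\gamma}),\qquad L-I,\ [I,\w]\in\Psi^0(\cK^{r+m,\gamma},\cK^{r,\gamma+1/2}).
\end{equation}

\subsection{Function spaces}
Let $\Delta_j=\phi_j(D_y)$, $j\ge0$, be a Littlewood--Paley decomposition, with $\phi_j$ supported in $2^{j-1}\le|\eta|\le2^{j+1}$ for $j\ge1$. Define $\cW_p^s(E)\subset\cS'(\R^b;E)$ by the norm
\[
\|u\|_{\cW^s_p(E)}=\Big\|\big(2^{js}\|\kappa_{2^j}^{-1}\Delta_ju\|_{L^p(\R^b;E)}\big)_{j\ge0}\Big\|_{\ell^p}.
\]
For $p=2$ these are Schulze's spaces, and the extension to other $p$ is suggested in \cite[\S2]{K}. We have $\cW^s_p(\C)=\Bes_p^s$. Elements of $\bigcap_s\cW_p^s(E)$ are smooth $E$-valued functions, and every compactly supported $E$-valued distribution lies in some $\cW_p^s(E)$. Also
$|\langle u,v\rangle|\lesssim\|u\|_{\cW^s_p(E)}\|v\|_{\cW^{-s}_{p'}(E^*)}$ for $v\in\cS$.

\begin{lemma}\label{bounded}
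An element of $\Psi^\mu(E,E')$ is bounded from $\cW_p^s(E)$ to $\cW_p^{s-\mu}(E')$.
\end{lemma}

\begin{proof}
Let $n\in\Z$. The symbol of $\langle D\rangle^n\Op(a)\Delta_l$ has order $\mu+n$ and is supported where $\langle\eta\rangle\sim2^l$. After conjugation by $\kappa_{2^l}$, integration by parts bounds its kernel by $C2^{l(\mu+n+b)}(1+2^l|y-y'|)^{-b-1}$. The operator $\Delta_j\langle D\rangle^{-n}$ is convolution with a function of $L^1$ norm $O(2^{-jn})$. Since $n$ is arbitrary and $\|\kappa_{2^{l-j}}\|$ is bounded by a power of $2^{|l-j|}$, the norm of $\kappa_{2^j}^{-1}\Delta_j\Op(a)\Delta_l\kappa_{2^l}$ on $L^p$ is $O(2^{l\mu-n|j-l|})$ for every $n$. Now write $u=\sum_l\Delta_l(\Delta_{l-1}+\Delta_l+\Delta_{l+1})u$ and apply Young's inequality.
\end{proof}

\begin{lemma}\label{embed}
Let $\chi$ be smooth and compactly supported in the chart.
\begin{enumerate}[\rm(a)]
\item Let $\gamma<s$ and $k\ge0$. For all sufficiently negative $r$ and all $u$ supported in $\{x\le1\}$, $\|\chi u\|_{\cW_p^s(\cK^{r,\gamma})}\lesssim\|u\|_{x^sH_e^{-k,p}}$.
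\item Let $\gamma>s$ and $r\in\Z$. For some $k$, $\|\chi\w u\|_{x^sH_e^{-k,p}}\lesssim\|u\|_{\cW_p^s(\cK^{r,\gamma})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_l(x)=\beta(2^lx)$ be a dyadic partition of unity, and let $n_0=\dim F+2$.

(a) Let $r\le-n_0$, and let $w$ be supported where $t\sim2^n$. Sobolev embedding in $\cK^{-r,-\gamma}$ and duality give
\begin{equation}\label{shell}
\|w\|_{\cK^{r,\gamma}}\lesssim2^{-n\gamma}\|w\|_{L^p}\quad(n\le0),\qquad
\|w\|_{\cK^{r,\gamma}}\lesssim2^{n(r+n_0)}\|w\|_{L^p}\quad(n\ge0).
\end{equation}
Apply this with $n=j-l$. If $s+r+n_0<0$, we obtain, for some $\e>0$,
\[
2^{js}\|\kappa_{2^j}^{-1}\Delta_j\beta_l\chi u\|_{L^p(\cK^{r,\gamma})}\lesssim2^{-\e|j-l|}\,2^{ls}\|\beta_l\chi u\|_{L^p}.
\]
This proves the case $k=0$. The general case follows from Lemma~\ref{bounded}, since edge vector fields have order $0$.

(b) We may assume $r\le0$. Let $c_j=2^{js}\|\kappa_{2^j}^{-1}\Delta_ju\|_{L^p(\cK^{r,\gamma})}$. Let $Y$ be the $L^p$ Sobolev space of order $r-n_0$ in $(\log x,z)$, on which the dilations are isometries. By Sobolev embedding,
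\[
2^{ls}\|\beta_l\Delta_ju\|_{L^p(\R^b;Y)}\lesssim
\begin{cases}2^{(j-l)(\gamma-s)}c_j,&j\le l,\\ 2^{(j-l)(|r|-s)}c_j,&j>l.\end{cases}
\]
Only $l\ge-1$ matters. For $j>\max(l,0)$ write $\Delta_j=(x^2|D_y|^2)^n(2^jx)^{-2n}\Delta_j'\Delta_j$, where $\Delta'_j$ is convolution with a function whose $L^1$ norm is independent of $j$. This gains a factor $2^{-2n(j-l)}$ at the cost of $2n$ edge derivatives. Fix $n$ large. Then $x^{-s}\beta_lu$ is a sum of edge derivatives, of order at most $n_0-r+2n$, of functions supported where $x\sim2^{-l}$ and with $L^p$ norm $\lesssim\sum_j2^{-\e|j-l|}c_j$. These supports have bounded overlap, so we may sum in $l$.
\end{proof}

\subsection{Wave packets}
Fix a unit vector $\eta\in\R^b$. For $\lambda=2^n$, $n\ge1$, and $h\in\cS(\R^b;E)$ put $\Phi_\lambda h=e^{i\lambda y\cdot\eta}\kappa_\lambda h$. For $a\in S^0(E,E')$ put $a_\lambda(y)=\kappa_\lambda^{-1}a(y,\lambda\eta)\kappa_\lambda$.

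\begin{lemma}\label{packet}
The following hold uniformly for $h$ in a bounded subset of $\cS$.
\begin{enumerate}[\rm(a)]
\item The norm $\|\kappa_{2^j}^{-1}\Delta_j\Phi_\lambda h\|_{L^p}$ is at most $C\|h\|_{L^p}$ if $|j-n|\le2$, with $C$ depending only on $E$. Otherwise it is $O(2^{-N\max(j,n)})$ for every $N$.
\item $\Op(a)\Phi_\lambda h=\Phi_\lambda(a_\lambda h+h_\lambda)$, where $h_\lambda=O(\lambda^{-1})$ in $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the Fourier transform of $\Phi_\lambda h$ is $\kappa_\lambda\hat h(\cdot-\lambda\eta)$, and $\hat h$ decreases rapidly. In (b), $h_\lambda$ is the image of $h$ under the operator with symbol $\kappa_\lambda^{-1}(a(y,\lambda\eta+\xi)-a(y,\lambda\eta))\kappa_\lambda$. By Peetre's inequality, this symbol and each of its derivatives is bounded by $\lambda^{-1}$ times a power of $\langle\xi\rangle$.
\end{proof}

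\section{Trace operators of an elliptic edge operator}\label{trace}

It is convenient to work on the space $\cD=\{u\in L^p:Lu\in x^\delta H_e^{-m,p}\}$. It contains $\cH$ and is preserved by multiplication by cutoffs.

\subsection{Continuation of the Mellin transform}
We pair $u$ with formal solutions of the transposed equation; compare the use of Green's formula in \cite{KM}. Let $(g,\Gamma)$ be allowed. By a partition of unity we may suppose that $g$ is supported over a chart. Call an expression
\begin{equation}\label{terms}
x^{k-\zeta}(\log x)^l\,v(\zeta,x,y,z)\,\del_y^\alpha\varphi(y),\qquad l+|\alpha|\le k,
\end{equation}
a \emph{term of level $k$}, provided $v$ is smooth and lies over the projection of the support of $g$. The operator $L^t-I^t$ maps such a term to a sum of terms of higher level. By Taylor's formula, $v$ can be made independent of $x$ modulo terms of higher level. If $v$ is independent of $x$ and $I_y(\zeta-k)$ is invertible, then descending induction on $l$ shows that \eqref{terms} is the image under $I^t$ of a sum of terms of level $k$. Induction on $k$ thus gives finite sums $V\varphi$, of terms of level less than $N$, and $R\varphi$, of terms of level at least $N$, with
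\[
L^tV\varphi=x^{-\zeta}g\varphi-R\varphi .
\]
Their coefficients are holomorphic in $\zeta$ wherever $\zeta\notin\Sigma_y+\{0,\dots,N-1\}$. For $u\in\cD$ and $\Re\zeta<0$, integration by parts gives
\begin{equation}\label{green}
\langle\widetilde u_g(\zeta),\varphi\rangle=\langle Lu,\w V\varphi\rangle+\langle u,\w R\varphi-[L^t,\w]V\varphi\rangle .
\end{equation}
Both pairings on the right converge when $\Re\zeta<\min(\delta,N)$ on the support of $g$. For a fixed $y$, any point of $\Gamma$ can be joined to $\{\Re\zeta<0\}$ by a path avoiding the discrete set $\Sigma_y+\{0,\dots,N-1\}$, and the same path serves for nearby $y$. Hence \eqref{green} gives, locally on $B$, the analytic continuation of $\widetilde u_g$ to $\Gamma$. In particular the result is independent of the chart, $N$ and $V$.

Changing $\w$ changes $\widetilde u_g$ by an entire function. Consequently a boundary operator $T$ is well defined on $\cD$, and $T(\w u)=Tu$.

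\subsection{The local form of a boundary operator}
In a chart, let $W_0$ denote the fibre of $W$.

\begin{prop}\label{local}
Let $T=Q\circ\Tr$ and $y_0\in B$. There are a neighbourhood $\cU$ of $y_0$, numbers $0<\bar\gamma<\delta_0\le\inf_{\cU}\delta$, and operators
\[
A\in\bigcap_r\Psi^0(\cK^{r,-1},W_0),\qquad A'\in\bigcap_r\Psi^0(\cK^{r,\bar\gamma},W_0),
\]
with kernels compactly supported over the chart, which have the following properties.
\begin{enumerate}[\rm(a)]
\item Let $u\in\cD$ be supported in $\{x\le1\}$, and let $\chi\prec\chi'$ in $C_c^\infty(\cU)$. Modulo continuous maps from $\cD$ to $C^\infty$,
\[
\chi Tu\equiv\chi A\chi'u+\chi A'\chi'Lu .
\]
For $u$ supported over a fixed compact subset of $\cU$, likewise $Tu\equiv Au+A'Lu$.
\item $A(1-\w)\in\Psi^{-\infty}$ for every cutoff $\w$.
\item If $a$ is the symbol of $A$, then $a(y,\lambda\eta)\kappa_\lambda$ converges in norm as $\lambda\to\infty$, locally uniformly for $y\in\cU$ and $\eta\ne0$. The limit $a_0(y,\eta)$ equals $\sigma_Q(y,\eta)$ on $\cN_{y,\eta}$.
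\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat one summand $\frac1{2\pi i}\oint_\Gamma Q(\zeta)\widetilde u_g(\zeta)\,d\zeta$. Here $Q(\zeta)=\zeta^nQ\Lambda^{-\zeta}$ is a holomorphic family of classical operators of order $-\zeta$ \cite{Se}. If $g$ vanishes near the fibre over $y_0$, take $A=A'=0$. Otherwise choose
\[
\max(0,\max_\Gamma\Re\zeta)<\bar\gamma<\delta_0<\delta(y_0),
\]
and a function $\psi$, equal to $1$ on $\cU$ and supported in a chart on which $\delta\ge\delta_0$. By pseudolocality, replacing $g$ by $\psi g$ and $Q(\zeta)$ by $\psi Q(\zeta)$ produces only the errors permitted in (a). We may thus assume that $Q(\zeta)=\Op(q(\zeta))$, where $q(\zeta,y,\eta)$ is entire in $\zeta$ and $\langle\eta\rangle^\zeta q$ is bounded in $S^0$ for $\zeta\in\Gamma$.

To compute the Fourier transform of $\widetilde u_g(\zeta)$ at $\eta$, put $\varphi=e^{-iy\cdot\eta}$ in \eqref{green}. For each $\eta$ we may replace $\w$ by $\w_\eta=\w(x\langle\eta\rangle)$. Indeed, the change is entire in $\zeta$, so it disappears when we multiply by $q$ and integrate over $\Gamma$. Hence $Tu=Au+A'Lu$, where $A$ and $A'$ have the amplitudes
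\[
\frac1{2\pi i}\oint_\Gamma q(\zeta,y,\eta)\langle\,\cdot\,,\ell(\zeta,y',\eta)\rangle\,d\zeta,\qquad
\frac1{2\pi i}\oint_\Gamma q(\zeta,y,\eta)\langle\,\cdot\,,\ell'(\zeta,y',\eta)\rangle\,d\zeta ,
\]
the pairings are over $\R^+\times F$, and
\[
\ell=e^{iy\cdot\eta}(\w_\eta R-[L^t,\w_\eta]V)e^{-iy\cdot\eta},\qquad \ell'=e^{iy\cdot\eta}\w_\eta Ve^{-iy\cdot\eta}.
\]

In the variable $t=x\langle\eta\rangle$, a term \eqref{terms} contributes
\[
\langle\eta\rangle^{\zeta-k}(-i\eta)^\alpha\,t^{k-\zeta}(\log t-\log\langle\eta\rangle)^l\,v(\zeta,t/\langle\eta\rangle,y,z),
\]
multiplied by $\w(t)$ or by one of its $t\del_t$-derivatives. Since $l+|\alpha|\le k$, this has order $\Re\zeta$ in $\eta$. It has lower order unless $|\alpha|=k$, and each $\eta$-derivative gains a factor $\langle\eta\rangle^{-1}$. For $\ell'$ these estimates hold in every $\cK^{-r,-\bar\gamma}$, because $\Re\zeta<\bar\gamma$. For $\ell$ they hold in every $\cK^{-r,1}$, because each term either vanishes near $t=0$ or has $k-\Re\zeta>1$. So $A$ and $A'$ lie in the stated classes. Part (a) follows from pseudolocality and Lemma~\ref{embed}(a). Part (b) holds because $\ell$ is supported in $x\le\langle\eta\rangle^{-1}$.

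The same formula shows that $\lambda^{-\zeta}\kappa_\lambda^{-1}\ell'(\zeta,y,\lambda\eta)$ and $\lambda^{-\zeta}\kappa_\lambda^{-1}\ell(\zeta,y,\lambda\eta)$ have limits $\ell_0'$ and $\ell_0$. These are meromorphic in $\zeta$, and
\[
\ell_0=\w(t|\eta|)\,t^{-\zeta}g-B_{y,\eta}^t\ell_0' .
\]
Let $w\in\cN_{y,\eta}$. For $\Re\zeta<0$, integration by parts gives $\langle w,\ell_0\rangle=\widetilde w_g(\zeta)$, computed with the cutoff $\w(t|\eta|)$. By continuation this holds on $\Gamma$. Since $\lambda^\zeta q(\zeta,y,\lambda\eta)\to\zeta^n\sigma_0(Q)|\eta|_B^{-\zeta}$, we obtain (c).
\end{proof}

Together with Lemmas~\ref{bounded} and~\ref{embed}(a), this shows that \eqref{map} is bounded.

\subsection{Decay at an admissible weight}
Call $\gamma>0$ \emph{small at $y_0$} if $4\gamma<\min(\frac12,\bar\gamma)$ and every $\zeta\in\Sigma_{y_0}$ with $|\Re\zeta|\le4\gamma$ is purely imaginary. The nullspace of $B_{y_0,\eta}$ in $\cK^{r,\gamma}$ is then $\cN_{y_0,\eta}$.

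The next result says that roots on or just below the weight do not contribute to elements of $\cH$. This cannot be read off pointwise, because the coefficients of $u$ are only distributions and the roots may branch. We use a recurrence with bounded coefficients, in the spirit of Tur\'an's power sum method \cite{T}.

\begin{prop}\label{decay}
Suppose that the weight $0$ is $p$-admissible and that $\gamma$ is small at $y_0$. If $\chi$ is supported sufficiently near $y_0$, then for some $n$ the map $u\mapsto\chi\w u$ is compact from $\cH$ to $H^{-n}(\R^b;\cK^{-n,\gamma})$.
\end{prop}

\begin{proof}
Surround the imaginary roots at $y_0$ by small disjoint discs, of radius less than $\gamma$, on which \eqref{schur} holds. For $y$ near $y_0$, all roots with $|\Re\zeta|\le2\gamma$ lie inside these discs. List them with multiplicity as $\zeta_1(y),\dots,\zeta_\mu(y)$. By Definition~\ref{adm}(i), we have $\Re\zeta_j(y)\le0$ if the discs are small enough.

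Put $v=\chi\w u$ and
\[
h=Iv=\chi\w Lu+[L,\chi\w]u-(L-I)v .
\]
Then $x^{-3\gamma}h$ is a finite sum of derivatives in $x\del_x,\del_y,\del_z$ of $L^1$ functions with bounded support. So the Mellin transform $\widetilde h(\zeta)=\int x^{-\zeta}h\,dx/x$ is holomorphic and polynomially bounded for $|\Re\zeta|\le2\gamma$, with values in a Sobolev space of negative order on $\R^b\times F$. The Mellin transform of $v$ on $\Re\zeta=-2\gamma$ is $I_y(\zeta)^{-1}\widetilde h(\zeta)$. Moving the inversion integral to $\Re\zeta=2\gamma$ gives
\[
v=v_1+U,\qquad U=\frac1{2\pi i}\oint x^\zeta I_y(\zeta)^{-1}\widetilde h(\zeta)\,d\zeta ,
\]
where the contour bounds the discs. For some $n$, the norm of $v_1$ in $H^{-n}(\R^b;x^{2\gamma}H_b^{-n})$ is $\lesssim\|u\|_{\cH}$. It suffices to prove $U=0$. Then $v$ is bounded in $H^{-n}(\R^b;\cK^{-n,2\gamma})$ and has fixed compact support in $y$, so Rellich's lemma gives the claim with $n+1$ in place of $n$.

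For $0<\lambda<1$ write
\[
\prod_{j=1}^\mu\big(1-\lambda^{\zeta-\zeta_j(y)}\big)=1+\sum_{k=1}^\mu e_k(y,\lambda)\lambda^{k\zeta}.
\]
Up to sign, $e_k$ is the $k$th elementary symmetric function of the numbers $\lambda^{-\zeta_j(y)}$, which have modulus at most $1$. Hence $|e_k|\le2^\mu$, and $e_k(y,\lambda)\to0$ as $\lambda\to0$ if $y\notin Z$. The power sums $\sum_j\lambda^{-k\zeta_j(y)}$ are contour integrals of $\lambda^{-k\zeta}\del_\zeta d/d$. By Newton's identities, $e_k$ is therefore smooth in $y$, and each of its derivatives is $O(\lambda^{-k\gamma})$.

In each disc the product above is divisible by $d(y,\zeta)$, and the quotient is smooth in $y$ by Cauchy's formula. It thus cancels the poles of $I_y(\zeta)^{-1}$, which gives
\[
U=-\sum_{k=1}^\mu e_k\,\kappa_{\lambda^k}U=\sum_{k=1}^\mu e_k\,\kappa_{\lambda^k}v_1-\sum_{k=1}^\mu e_k\,\kappa_{\lambda^k}v .
\]
Let $\lambda\to0$. The terms containing $v_1$ are $O(\lambda^{-k\gamma}\lambda^{2k\gamma})$ as distributions on $\{x>0\}$. If $p<\infty$, then $\kappa_{\lambda^k}v\to0$ in $L^p$ on compact subsets of $\{x>0\}$, and the $e_k$ are bounded. If $p=\infty$, then $\kappa_{\lambda^k}v$ is bounded, and $e_k\to0$ boundedly almost everywhere because $Z$ is null. In both cases $U=0$.
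\end{proof}

\section{Fredholm theory}\label{fredholm}

We now prove the sufficiency statements. We use charts centred at $y_0=0$, and write $\cO_\e=\{x\le\e,\ |y|\le\e\}$. For $\gamma$ small at $y_0$ and $r\in\Z$, consider the Fredholm operators
\[
\cA_0(\eta)=(B_{0,\eta},\,a_0(0,\eta)):\cK^{r+m,\gamma}\to\cK^{r,\gamma}\oplus W_0,\qquad\eta\ne0 .
\]
They are injective if $(L,Q)$ is left-elliptic. They are surjective if $(L,Q)$ is right-elliptic and Assumption~\ref{S} holds.

\begin{lemma}\label{invert}
Suppose that $\cA_0(\eta)$ is injective, respectively surjective, for all $\eta\ne0$. For every sufficiently small $\e$ there are a differential operator $L^\e$, equal to $L$ on $\cO_\e$, and an operator $G\in\Psi^0(\cK^{r,\gamma}\oplus W_0,\cK^{r+m,\gamma})$ with the following property. The operator $\cA=(L^\e,A)$ has order $0$, and for all $\chi\in C_c^\infty(\{|y|<\e\})$,
\[
\chi G\cA-\chi\in\Psi^{-\infty},\qquad\text{respectively}\qquad \cA G\chi-\chi\in\Psi^{-\infty}.
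\]
\end{lemma}

\begin{proof}
We treat the injective case; the other is symmetric. By a partition of unity, choose a smooth operator function $g_0$ on $\frac12\le|\eta|\le2$ for which $\|g_0\cA_0-1\|$ is as small as we please. Then
\[
g(\eta)=\sum_{j\ge1}\phi_j(\eta)\,\kappa_{2^j}\,g_0(2^{-j}\eta)\,\kappa_{2^j}^{-1}
\]
lies in $S^0$. Let $L_0$ be $L$ with its coefficients frozen at $x=0$, $y=0$. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $[0,1]$, and set
\[
L^\e=L_0+\vartheta(x/\e)\vartheta(|y|/\e)(L-L_0),\qquad
a^\e=a(0,\eta)+\vartheta(|y|/\e)\big(a(y,\eta)-a(0,\eta)\big).
\]
Let $\cA^\e(y,\eta)$ be the symbol of $(L^\e,\Op(a^\e))$. The coefficients of $L^\e-L_0$ and their derivatives in $x\del_x,\del_z$ are $O(\e^{1/2})$. By Proposition~\ref{local}(c), uniformly for $\frac12\le|\eta|\le2$ and all $y$,
\[
\|\kappa_\lambda^{-1}\cA^\e(y,\lambda\eta)\kappa_\lambda-\cA_0(\eta)\|\le C\e^{1/2}+o(1),\qquad\lambda\to\infty .
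\]
For small $\e$ and large $|\eta|$ we therefore have $\|\kappa_{\langle\eta\rangle}^{-1}(g\cA^\e-1)\kappa_{\langle\eta\rangle}\|\le\frac12$. So $(g\cA^\e)^{-1}g$, cut off to large $|\eta|$, lies in $S^0$ and is a left inverse of $\cA^\e$ there. An asymptotic Neumann series gives $G$ with $G\,\Op(\cA^\e)-1\in\Psi^{-\infty}$. Finally $a^\e=a$ for $|y|\le\e$, so the claim follows by pseudolocality.
\end{proof}

\subsection{The right-elliptic case}
The value of $\gamma$ cannot in general be chosen uniformly on $B$. We avoid any comparison between different values by solving each local problem to high order before adding up.

\begin{prop}\label{solve}
Suppose that $\cA_0(\eta)$ is surjective for all $\eta\ne0$. Fix an integer $N\ge1$ and a neighbourhood $\cO$ of the fibre over $y_0$. There are $\e>0$ and $k$ such that, for data $(f,\phi)$ supported in $\cO_\e$, there is a section $u$, supported in $\cO$ and linear in the data, with
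\[
\|u\|_{H_e^{-k,p}}+\|Lu-f\|_{x^NH_e^{N,p}}+\|Au-\phi\|_{\Bes_p^N}\lesssim\|f\|_{\cW_p^0(\cK^{r,\gamma})}+\|\phi\|_{\Bes_p^0}.
\]
\end{prop}

\begin{proof}
All maps in this proof are linear and continuous. Apply Lemma~\ref{invert} with $2\e$ in place of $\e$, taking $\e$ so small that $\gamma$ is nonindicial for $|y|\le2\e$. Choose $\chi\prec\chi_1$ and a cutoff $\w_1$ such that $\chi\w_1=1$ near $\cO_\e$ and $\chi_1\w_1$ is supported inside $\cO_{2\e}$. Put
\[
u_0=G\chi(f,\phi)\in\cW_p^0(\cK^{r+m,\gamma}),\qquad u_1=\w_1\chi_1u_0 .
\]
Since $\gamma>0$, Lemma~\ref{embed}(b) gives $u_1\in H_e^{-k,p}$ for some $k$. By pseudolocality and Proposition~\ref{local}(b), $Au_1-\phi$ lies in every $\Bes_p^s$, and
\[
Lu_1-f=h+[L,\w_1]\chi_1u_0,\qquad h\in C_c^\infty(\R^b;x^\gamma H_b^r),
\]
with $h$ supported in $\cO_{2\e}$. The commutator term has compact support in the interior of $M$, so it lies in $x^NH_e^{-k-m,p}$.

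We next improve $h$. Suppose that an error $h\in C_c^\infty(\R^b;x^{\gamma'}H_b^r)$ has bounded support in $x$, and that $\gamma'$ is nonindicial over its support. Take a cutoff $\w_2$ equal to $1$ on that support, and put $v=-\w_2I^{-1}h$. Then
\[
Lv+h=(L-I)v-[I,\w_2]I^{-1}h\in C_c^\infty(\R^b;x^{\gamma'+1/2}H_b^r).
\]
We first do this with $\gamma'=\gamma$. At each later stage we split the error by a partition of unity in $y$. On each piece we lower the weight by at most $\frac14$, so as to make it nonindicial there. Each stage thus gains at least $\frac14$. After finitely many stages we have $u_2\in C_c^\infty(\R^b;\cK^{r+m,\gamma})$, supported in $\cO_{3\e}$, with $Lu_2+h\in C_c^\infty(\R^b;\cK^{r,N+1})$. Note that $Au_2$ is smooth.

By Lemma~\ref{embed}(b), after increasing $k$ we have $u_2\in H_e^{-k,p}$ and $h'=L(u_1+u_2)-f\in x^NH_e^{-k,p}$. Set $u=u_1+u_2-Ph'$. Then $Lu-f=S'h'\in x^NH_e^{N,p}$. Moreover $APh'\in\Bes_p^N$, by Lemmas~\ref{embed}(a) and~\ref{bounded}. The support of $u$ lies in $\cO_{C\e}$, which is contained in $\cO$ for small $\e$.
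\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{right}]
Fix a large $N$. At each $y_0$ choose a small $\gamma$, and choose $r$ by Lemma~\ref{embed}(a) so that locally $x^{\delta_0}L^p\subset\cW_p^{\delta_0}(\cK^{r,\bar\gamma})$. Finitely many of the sets $\{|y|<\e\}$ given by Proposition~\ref{solve} cover $B$. Let $\{\chi_j\}$ be a subordinate partition of unity. Take $\chi_j'\succ\chi_j$ and cutoffs $\w_j$ such that $\chi'_j\w_j$ is supported in the corresponding $\cO_\e$.

Given $(f,\phi)\in\cY$, put $f_j=\chi_j\w_jf$. Let $u_j$ be the section which Proposition~\ref{solve} assigns to the data $(f_j,\ \chi_j\phi-\chi_j'A'f_j)$. Then $u_j=PLu_j+Su_j\in L^p$, so $u_j\in\cD$. By Proposition~\ref{local}(a), modulo $\Bes_p^N$,
\[
Tu_j\equiv\chi_j\phi+(1-\chi_j')A'f_j+A'(Lu_j-f_j)\equiv\chi_j\phi .
\]
Define
\[
\mathcal G(f,\phi)=\sum_ju_j+P\Big(f-\sum_jf_j\Big).
\]
The last term vanishes near $\del M$, so $T$ annihilates it. Hence $\mathcal G:\cY\to\cH$ is bounded, and so is
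\begin{equation}\label{remainder}
(L,Q)\mathcal G-1:\cY\longrightarrow\cY_N^p:=x^NH_e^{N,p}\oplus\Bes_p^N .
\end{equation}
For large $N$ the inclusion $\cY_N^p\subset\cY$ is compact.
\end{proof}

\subsection{The left-elliptic case}

\begin{proof}[Proof of sufficiency in Theorem~\ref{left}]
Fix $s\ge0$, $y_0\in B$ and a small $\gamma$. Put $s'=\max(s,\delta_0)$. Choose $r$ so negative that $r+m\le-n$, with $n$ from Proposition~\ref{decay}, and that locally $x^{s'}H_e^{-m,p}\subset\cW_p^{s'}(\cK^{r,\bar\gamma})$. Apply Lemma~\ref{invert}. Take $\chi_0\prec\chi_1\prec\chi_2$, equal to $1$ near $y_0$, and a cutoff $\w$, such that $\chi_2\w$ is supported inside $\cO_\e$ and Proposition~\ref{decay} applies to $\chi_2$.

Let $u\in\cH$ and $v=\chi_2\w u$. By Proposition~\ref{decay}, $v$ is a distribution with values in $\cK^{r+m,\gamma}$. We may therefore apply the parametrix to it:
\[
\chi_0v=\chi_0G\chi_1\cA v+R_0v,\qquad R_0\in\Psi^{-\infty}.
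\]
The same proposition shows that $u\mapsto R_0v$ is compact from $\cH$ to $\cW_p^s(\cK^{r+m,\gamma})$. By Proposition~\ref{local}(a),
\[
\chi_1L^\e v=\chi_1L\w u,\qquad \chi_1Av\equiv\chi_1Tu-\chi_1A'\chi_2L\w u .
\]
Here $L\w u=\w Lu+[L,\w]u$. The operator $[L,\w]$ has order $m-1$ and compact support in the interior, so it is compact from $\cH$ to $x^{s'}H_e^{-m,p}$. Lemmas~\ref{bounded} and~\ref{embed}(a) now give
\begin{equation}\label{locreg}
\|\chi_0\w u\|_{\cW_p^s(\cK^{r+m,\gamma})}\lesssim\|Lu\|_{x^\delta L^p}+\|Lu\|_{x^sL^p}+\|Tu\|_{\Bes_p^s}+\|Ku\|,
\end{equation}
where $K$ is a compact operator from $\cH$ to some Banach space. Applying Proposition~\ref{local}(a) to $T'$, and covering $B$, we obtain \eqref{reg}.

Now take $s=0$. Since $\gamma>0$, Lemma~\ref{embed}(b) bounds $\chi_0\w u$ in some $H_e^{-k,p}$ by the left side of \eqref{locreg}. Finitely many such estimates control $u$ near $\del M$. On compact subsets of the interior, $L^p$ embeds compactly in $H_e^{-k,p}$ for $k\ge1$. Using $u=PLu+Su$, we conclude that
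\[
\|u\|_{\cH}\lesssim\|Lu\|_{x^\delta X}+\|Tu\|_{\Bes_p^0}+\|Ku\|
\]
with another compact $K$. So the range is closed and the nullspace is finite dimensional.
\end{proof}

\subsection{The elliptic case}

\begin{lemma}\label{jump}
Suppose that Assumption~\ref{S} holds and that condition {\rm(i)} of Definition~\ref{adm} fails. Then there are points $y_n\to y_0$ such that, in a chart at $y_0$ and for each $\eta\ne0$, we have $\dim\cN_{y_n,\eta}>\dim\cN_{y_0,\eta}$ for large $n$.
\end{lemma}

\begin{proof}
There are $y_n\to y_0$ and $\zeta_n\in\Sigma_{y_n}$ with $0<\Re\zeta_n\to0$. Let $\gamma$ be small at $y_0$, and let $\gamma_n<\Re\zeta_n$ be small at $y_n$. For large $n$, Proposition~\ref{bessel} and the stability of the index give
\[
\dim\cN_{y_n,\eta}\ge\ind_{\gamma_n}B_{y_n,\eta}>\ind_\gamma B_{y_n,\eta}=\ind_\gamma B_{y_0,\eta}=\dim\cN_{y_0,\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fred}]
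If $(L,Q)$ is elliptic, then $\dim\cN_{y,\eta}=\dim W_y$ is locally constant. By Lemma~\ref{jump}, condition (i) of Definition~\ref{adm} is then automatic. The two equivalences therefore follow from Theorems~\ref{right} and~\ref{left}, whose converse parts are proved in \S\ref{nec}.

Now compare two choices of $X$ for which \eqref{map} is Fredholm. For large $N$, the space $\cY_*=\cY_N^\infty$ is contained in both target spaces. By Sobolev embedding, $\cY^p_{N'}\subset\cY_*$ for large $N'$. So \eqref{remainder} shows that each target is the sum of the range and $\cY_*$.

Suppose that $u$ lies in one of the two domains and $(L,Q)u\in\cY_*$. Apply \eqref{locreg} with $s=b+1$. By Bernstein's inequality, $\cW_p^{b+1}\subset\cW_\infty^{\gamma/2}$. Lemma~\ref{embed}(b) gives $u\in x^\e H_e^{-k,\infty}$ for some $\e>0$ and $k$, and then $u=PLu+Su\in x^\e L^\infty$. This space is contained in every $L^q$, so $u$ lies in both domains. Thus the two nullspaces coincide, and the two ranges meet $\cY_*$ in the same subspace. The cokernels are therefore isomorphic.
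\end{proof}

\section{Necessity of the conditions}\label{nec}

In this section $\lambda\to\infty$ through powers of $2$. We take $J=1$ if $p<\infty$, and let $J$ be an arbitrary positive integer if $p=\infty$.

\subsection{Right-ellipticity}

\begin{proof}[Proof of necessity in Theorem~\ref{right}]
Suppose that the range has finite codimension. It is then closed; let $\Xi$ be a complement. Fix $y_0=0$, a unit vector $\eta$, and $e\in W_0$. Take $0\le\varphi_0\in C_c^\infty(\{|y|<1\})$ with $\int\varphi_0^2=1$. For small $\theta>0$ put
\[
\varphi=\theta^{-b/p}\varphi_0(y/\theta),\qquad\varphi'=\theta^{-b/p'}\varphi_0(y/\theta),\qquad\phi_\lambda=\sum_{l=1}^J\Phi_{2^l\lambda}(\varphi e).
\]
By Lemma~\ref{packet}(a) and the open mapping theorem, for large $\lambda$ we can write
\[
(0,\phi_\lambda)=(L,Q)u_\lambda+\xi_\lambda,\qquad\xi_\lambda\in\Xi,\qquad\|u_\lambda\|_{\cH}+\|\xi_\lambda\|\le C,
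\]
with $C$ independent of $\theta$ and $J$. Fix $\chi\in C_c^\infty(\cU)$ equal to $1$ near $0$, and set
\[
\Pi_\lambda v=\kappa_\lambda^{-1}\int e^{-i\lambda y\cdot\eta}\varphi'(y)v(y)\,dy,\qquad v_\lambda=\chi\w u_\lambda,\qquad w_{l,\lambda}=\Pi_{2^l\lambda}v_\lambda .
\]
H\"older's inequality gives $\|w_{l,\lambda}\|_{L^p}\le C$. If $p=\infty$, the $J$ exponentials are asymptotically orthogonal in $L^2(\varphi'dy)$. For large $\lambda$, Bessel's inequality then gives the stronger bound
\begin{equation}\label{square}
\sum_{l=1}^J|w_{l,\lambda}(2^lt,z)|^2\le C .
\end{equation}
By \eqref{shell}, $L^p\subset\cK^{r,-1}$ for $r\ll0$. Take weak limits in this space along subsequences, first as $\lambda\to\infty$ and then as $\theta\to0$. Call the limits $w_l$. We claim that
\begin{equation}\label{limit}
B_{0,\eta}w_l=0,\qquad a_0(0,\eta)w_l=e .
\end{equation}

The map $\Pi_\lambda$ is the transpose of $h\mapsto\Phi_\lambda(\varphi'h)$, formed with $-\eta$. So Lemma~\ref{packet} and duality give two facts. First, $\Pi_\lambda\to0$ in norm on $\cW_p^s$ if $s>0$. Second, for $c\in S^0$ and $v$ bounded in $\cW_p^0$,
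\[
\Pi_\lambda\Op(c)v=c_\lambda(0)\Pi_\lambda v+O(\theta)+o(1).
\]
By Lemma~\ref{embed}(a), $v_\lambda$ is bounded in $\cW^0_p(\cK^{r,-1})$, and $Lv_\lambda$ is bounded in $\cW_p^s(\cK^{r-m,-1})$ with $s=\min(\delta_0,1)$. Taking $\Op(c)=L$ gives the first equation in \eqref{limit}.

For the second equation, take $\Op(c)=A$. By Proposition~\ref{local}(a), $Av_\lambda-Tu_\lambda$ is bounded in $\Bes_p^{\delta_0}$ near $0$. Also $\Pi_{2^l\lambda}\phi_\lambda\to e$. It remains to see that the boundary component of $\xi_\lambda$ contributes nothing in the limit. For $p<\infty$ this holds because $\Xi$ is finite dimensional and smooth sections are dense in $\Bes_p^0$. For $p=\infty$, Lemma~\ref{packet}(a) shows that, with $\theta$ and $J$ fixed, all finite sums $\sum_\lambda c^{(\lambda)}\phi_\lambda$ with $|c^{(\lambda)}|\le1$ are uniformly bounded in $\Bes^0_\infty$. Hence $\phi_\lambda\to0$ weakly, and so $\xi_\lambda\to0$. This proves \eqref{limit}.

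The $w_l$ are smooth, and they inherit the bounds above. If $p<\infty$, then $w_1\in\cN_{0,\eta}$ by \eqref{NLp}, so $e$ is in the range of $\sigma_Q(0,\eta)$.

If $p=\infty$, the $w_l$ lie in the finite dimensional space of bounded solutions. Such a solution has the form $w=\sum_\tau t^{i\tau}w^{(\tau)}(z)+O(t^\e)$, with finitely many real $\tau$. The mean of $\|w(t)\|^2_{L^2(F)}$ with respect to $\log t$, as $\log t\to-\infty$, is $|w|_*^2=\sum_\tau\|w^{(\tau)}\|^2$. The seminorm $|\cdot|_*$ is invariant under dilations and vanishes exactly on $\cN_{0,\eta}$. By \eqref{square}, $\sum_l|w_l|_*^2\le C$. So some $w_l$ lies within $CJ^{-1/2}$ of $\cN_{0,\eta}$, and $e$ lies within $CJ^{-1/2}$ of the range of $\sigma_Q(0,\eta)$. Now let $J\to\infty$.
\end{proof}

\subsection{Left-ellipticity and admissibility}
We prove the converse in Theorem~\ref{left} in three steps. Suppose that Assumption~\ref{S} holds and that \eqref{map} has closed range and finite dimensional nullspace.

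\medskip
\noindent{\bf An inequality for approximate solutions.}
Fix $y_0$, the operator $A$ of Proposition~\ref{local}, and a compact neighbourhood $\cO\subset\{x\le1,\ y\in\cU\}$ of the fibre over $y_0$. For $u\in\cH$ supported in $\cO$, Proposition~\ref{local}(a) bounds $\|Tu\|$ by $\|Au\|+C\|Lu\|$ plus a compact term. So $(L,A)$ has closed range and finite dimensional nullspace on this subspace of $\cH$. Choose finitely many test sections $\psi_i$, compactly supported in the interior, which separate the elements of that nullspace. Then
\begin{equation}\label{apriori}
\|u\|_{L^p}\le C_0\Big(\|Lu\|_{x^\delta X}+\|Au\|_{\Bes_p^0}+\sum_i|\langle u,\psi_i\rangle|\Big).
\end{equation}

Let $y_1$ be near $y_0$, and let $\gamma_1$ be small at $y_1$. By Assumption~\ref{S}, Proposition~\ref{solve} applies at $y_1$ to $L$ alone, that is, with $W=0$. We use it with $r=-m-1$ and $N$ large. Let $u^0\in L^p$ be supported sufficiently near the fibre over $y_1$, and suppose that
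\[
\cE(u^0):=\|Lu^0\|_{\cW_p^0(\cK^{-m-1,\gamma_1})}+\sum_i|\langle u^0,\psi_i\rangle|<\infty .
\]
Let $u'$ be the section assigned to $f=Lu^0$. Then $u^0-u'\in\cH$, by Proposition~\ref{small}. Also $\|Au'\|_{\Bes^0_p}\lesssim\|u'\|_{H_e^{-k,p}}$, by Lemma~\ref{embed}(a). Thus \eqref{apriori} yields
\begin{equation}\label{test}
\begin{gathered}
\|u^0-u'\|_{L^p}\le C_0\|Au^0\|_{\Bes_p^0}+C\cE(u^0),\\
\|u'\|_{H_e^{-k,p}}\le C\cE(u^0),\qquad\|u'\|_{L^p}\le C\big(\cE(u^0)+\|Lu^0\|_{L^p}\big).
\end{gathered}
\end{equation}
The last bound comes from $u'=PLu'+Su'$. Here $C$ and $k$ may depend on $y_1$, but $C_0$ does not.

\medskip
\noindent{\bf Left-ellipticity and condition (i).}
Let $|\eta|=1$ and $w\in\cN_{y_1,\eta}$. Let $\varphi\in C_c^\infty(\{|y-y_1|<\theta\})$ satisfy $\|\varphi\|_{L^p}=1$, and $\varphi(y_1)=1$ if $p=\infty$. For numbers $c_l$ of modulus $1$ and a cutoff $\w$ with small support, put
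\[
u^0=\w\sum_{l=1}^Jc_l\,\Phi_{2^l\lambda}(\varphi w).
\]
Direct differentiation gives $L\w\Phi_\lambda(\varphi w)=\Phi_\lambda h_\lambda$, where $h_\lambda\to\varphi\,(B_{y,\eta}-B_{y_1,\eta})w$ in $C_c^\infty(\R^b;\cK^{r,\gamma_1})$ for every $r$. Since $\cK^{r,\gamma_1}\subset L^p$ for large $r$, Lemma~\ref{packet} shows that
\[
\limsup_{\lambda\to\infty}\big(\cE(u^0)+\|Lu^0\|_{L^p}\big)=O(\theta),\qquad
\limsup_{\lambda\to\infty}\|Au^0\|_{\Bes_p^0}\le C_1\|\varphi\,a_0(\cdot,\eta)w\|_{L^p},
\]
with $C_1$ independent of $y_1$ and $J$. Insert this into \eqref{test}, let $\lambda\to\infty$, and then let $\theta\to0$.

For $p<\infty$ we obtain $\|w\|_{L^p}\lesssim|\sigma_Q(y_1,\eta)w|$. For $p=\infty$, evaluating $u^0$ at $y=y_1$ gives the same bound for $|\sum_lc_lw(2^lt,z)|$, for all $t$, $z$, $J$ and $c_l$. It follows that $\sum_{l\in\Z}|w(2^lt,z)|$ satisfies this bound too, and we integrate over $[1,2]\times F$. So in all cases
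\begin{equation}\label{uniform}
\|w\|_{L^q}\le C_2|\sigma_Q(y_1,\eta)w|,\qquad w\in\cN_{y_1,\eta},
\end{equation}
where $q=p$ if $p<\infty$ and $q=1$ if $p=\infty$. The constant $C_2$ is independent of $y_1$ near $y_0$. In particular $(L,Q)$ is left-elliptic.

Suppose that condition (i) fails. Take $y_n\to y_0$ as in Lemma~\ref{jump}, and let $\gamma$ be small at $y_0$. In each $\cN_{y_n,\eta}$ choose $1+\dim\cN_{y_0,\eta}$ elements which are orthonormal in $\cK^{m,-\gamma}$. On this space $B_{y_0,\eta}$ is Fredholm, and $B_{y_n,\eta}\to B_{y_0,\eta}$ in norm. So a subsequence of these families converges to an orthonormal family in $\ker B_{y_0,\eta}$. The right side of \eqref{uniform} stays bounded along the sequence, since $a_0(y_n,\eta)$ is uniformly bounded on $\cK^{m,-\gamma}$. By Fatou's lemma the limits lie in $L^q$, and hence in $\cN_{y_0,\eta}$ by \eqref{NLp}. This space is too small to contain them, a contradiction.

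\medskip
\noindent{\bf Condition (ii).}
Let $p=\infty$, and suppose that $Z$ has positive measure. We first select a root and an eigenvector smoothly on a set of positive measure. Divide the pairs $(y,\zeta)$ with $\zeta\in\Sigma_y\cap i\R$ into countably many classes, according to the algebraic multiplicity $\mu$ and the nullity $\nu$. Near a point of a given class, use \eqref{schur}. All nearby points of the class lie on the graph of the smooth solution $\zeta(y)$ of $\del_\zeta^{\mu-1}d=0$, which exists by the implicit function theorem. At these points the $\nu\times\nu$ block in \eqref{schur} vanishes, so $E_2$ supplies a smoothly varying null vector.

Countably many such neighbourhoods cover all the pairs, and one of them must project to a set of positive outer measure. Hence, in some chart, there are a smooth real function $\tau(y)$ and a smooth family $0\ne\phi(y)\in C^\infty(F)$ such that
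\[
Z'=\{y:I_y(i\tau(y))\phi(y)=0\}
\]
has positive measure. Take $y_1=y_0=0$ to be a density point of $Z'$. Extend $\tau$ and $\phi$ from a neighbourhood of $0$ to $\R^b$, with compact support.

Given $\theta>0$, let $\rho\le\theta^2$ and $\Omega=\{|y|<\rho\}\setminus Z'$. With $\mathcal M$ the Hardy--Littlewood maximal operator, put
\[
\beta(y)=\min\Big\{1,\ \theta\log^+\frac\rho{|y|},\ \theta\log\frac1{\mathcal M1_\Omega(y)}\Big\},
\]
omitting the third entry if $\Omega$ is null. By Coifman and Rochberg \cite{CR}, the BMO norm of $\log\mathcal M1_\Omega$ is bounded by a constant depending only on $b$. So $\|\beta\|_{\mathrm{BMO}}\lesssim\theta$. Moreover $0\le\beta\le1$, and $\beta$ vanishes almost everywhere outside $Z'\cap\{|y|<\rho\}$. It follows that $\|\Delta_j\beta\|_\infty\lesssim\theta$ for all $j\ge0$. The set where $\mathcal M1_\Omega>e^{-1/\theta}$ has measure $\lesssim e^{1/\theta}|\Omega|=o(\rho^b)$ as $\rho\to0$. We can therefore fix $\rho$ so that $\beta=1$ on a set of positive measure.

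Let $U=\beta(y)x^{i\tau(y)}\phi(y)$, so that $IU=0$, and put $u^0=\w U\in L^\infty$. We have $\kappa_{2^j}^{-1}\Delta_jU=\Delta_j(\beta h_j)$, where $h_j(y)=(2^{-j}t)^{i\tau(y)}\phi(y)$. As a function with values in $\cK^{-1,-\gamma_1}$, $h_j$ is uniformly bounded and has Lipschitz constant $O(1+j)$. Hence
\[
\|\Delta_j(\beta h_j)-h_j\Delta_j\beta\|_{L^\infty}\lesssim(1+j)2^{-j}\min(1,2^j\rho)\lesssim\rho^{1/2}\le\theta .
\]
Thus $U=O(\theta)$ in $\cW_\infty^0(\cK^{-1,-\gamma_1})$, and $\|Au^0\|_{\Bes^0_\infty}\lesssim\theta$. Since $Lu^0=[I,\w]U+(L-I)\w U$ and $\frac12-\gamma_1>\gamma_1$, \eqref{Lsym} also gives $\cE(u^0)\lesssim\theta$. By \eqref{test},
\begin{equation}\label{tiny}
\|u^0\|_{H_e^{-k,\infty}}\lesssim\theta,
\end{equation}
with $k$ and the constant independent of $\theta$.

On the other hand, let $y_2$ be a density point of $\{\beta=1\}$. Fix $\varphi\in C_c^\infty(\R^+\times\R^b)$ with $\int\varphi\,x^{-1}dx\,dy=1$. The sections
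\[
\lambda^b\,\varphi(\lambda x,\lambda(y-y_2))\,x^{-i\tau(y_2)}\,\overline{\phi(y_2)}
\]
are bounded in $H_e^{k,1}$, uniformly in $\lambda$ and $\theta$. On their supports $x^{i(\tau(y)-\tau(y_2))}=1+O(\lambda^{-1}\log\lambda)$. So their pairings with $u^0$ tend to $\|\phi(y_2)\|^2_{L^2(F)}$, which is bounded below independently of $\theta$. For small $\theta$ this contradicts \eqref{tiny}. The proof of Theorem~\ref{left} is complete.\qed

\subsection{Two examples}\label{examples}
We return to general weights. The first example shows that the necessity statements in Theorems~\ref{left} and~\ref{fred} fail without Assumption~\ref{S}.

\begin{prop}
There is an elliptic edge operator with constant indicial roots, and a pair of nonindicial weights, such that $L:\cH\to x^{\ud}L^2$ is invertible although the problem $(L,0)$ is not left-elliptic.
\end{prop}

\begin{proof}
Let $M$ be the closed unit disc, with radial coordinate $\varrho$, and let $x=1-\varrho^2$. Put $D=x^2\bar\del\,x^{-1}$ and $L=D^*D+x$, with the adjoint taken in our space $L^2$. The indicial roots are $\pm1$. Take $\ld=-\frac12$ and $\ud=\frac12$. For $\eta>0$ the Bessel operator of $D$ annihilates $te^{-t\eta/2}$, so $\cN_{y,\eta}\ne0$.

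The Lax--Milgram lemma for the form $\|Du\|^2+\|x^{1/2}u\|^2$ solves $Lu=f\in x^{1/2}L^2$ with $u\in x^{-1/2}L^2$. Now let $u\in\cH$ satisfy $Lu=0$. As $L$ commutes with rotations, each Fourier mode $u_k$ of $u$ solves an ordinary differential equation, with a regular singular point at $x=0$ and exponents $\pm1$. Since $u_k\in x^{-1/2}L^2$, it is smooth up to the boundary and $O(x)$. Integration by parts gives $\|Du_k\|^2+\|x^{1/2}u_k\|^2=0$, so $u=0$.
\end{proof}

The second example displays all the cases in the main theorems. Let $F$ be a point and $B$ be connected. Suppose that near the boundary
\[
L=-(x\del_x)^2+x^2\Delta_B+\nu(y)^2,\qquad0<\nu\in C^\infty(B).
\]
The indicial roots are $\pm\nu(y)$, and the decreasing solution of the Bessel equation is the Macdonald function $K_{\nu(y)}(t|\eta|_B)$. Assumption~\ref{S} holds whenever $\ld<\nu$. For such weights there are three possibilities.
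\begin{enumerate}[\rm(1)]
\item $\ld<-\nu$ everywhere. If $\ud>-\nu$, the Dirichlet problem, which prescribes the trace associated with the term $x^{-\nu(y)}$, is Fredholm for every $X$. The other root may cross $\ud$ in any way.
\item $\ld\ge-\nu$ everywhere. Then $L$ needs no boundary condition and is Fredholm for every $p<\infty$. It is Fredholm on H\"older spaces exactly when $\{\ld=-\nu\}$ is null. For the constant weight $\ld=-\min\nu$, this says that $\nu$ attains its minimum only on a set of measure zero.
\item $\ld<-\nu$ somewhere, but not everywhere. Then $L:\cH\to x^{\ud}X$ still has closed range of finite codimension. However, for no boundary operator and no $X$ does \eqref{map} have closed range and finite dimensional nullspace.
\end{enumerate}

\begin{thebibliography}{KM2}

\bibitem[CR]{CR} R.~R. Coifman and R.~Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

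\bibitem[CD]{CD} M.~Costabel and M.~Dauge, \emph{General edge asymptotics of solutions of second-order elliptic boundary value problems I, II}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 109--184.

\bibitem[HX]{HX} Q.~Han and J.~Xie, \emph{Uniformly degenerate elliptic equations with varying characteristic exponents}, arXiv:2411.17016.

\bibitem[K]{K} T.~Krainer, \emph{A calculus of abstract edge pseudodifferential operators of type $\varrho,\delta$}, arXiv:1403.6100.

\bibitem[KM]{KM} T.~Krainer and G.~A. Mendoza, \emph{Boundary value problems for first order elliptic wedge operators}, Amer. J. Math. \textbf{138} (2016); arXiv:1307.2398.

\bibitem[KM2]{KM2} T.~Krainer and G.~A. Mendoza, \emph{The Friedrichs extension for elliptic wedge operators of second order}, arXiv:1509.01842.

\bibitem[M]{M} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

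\bibitem[MV]{MV} R.~Mazzeo and B.~Vertman, \emph{Elliptic theory of differential edge operators, II: boundary value problems}, Indiana Univ. Math. J. \textbf{63} (2014); arXiv:1307.2266.

\bibitem[Me]{Me} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, Wellesley, 1993.

\bibitem[S]{S} B.-W. Schulze, \emph{Pseudo-differential operators on manifolds with singularities}, North-Holland, Amsterdam, 1991.

\bibitem[SV]{SV} B.-W. Schulze and A.~Volpato, \emph{Branching asymptotics on manifolds with edge}, arXiv:1004.0332.

\bibitem[Se]{Se} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem[Sh]{Sh} M.~A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem[T]{T} P.~Tur\'an, \emph{On a new method of analysis and its applications}, Wiley, New York, 1984.

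\bibitem[U]{U} M.~Usula, \emph{Boundary value problems for $0$-elliptic operators}, Ars Inveniendi Analytica (2026), Paper No.~4; arXiv:2412.06084.

\end{thebibliography}

\end{document}
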